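# Convergence of the Asymptotic Iteration Method for Short-Range 1/r Singular Potentials with any ℓ and the Exact Centrifugal Term

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Sous and El-Kawni applied the Asymptotic Iteration Method (AIM) to the three-parameter potential of Bahlouli and Alhaidari, with an approximate centrifugal term and without a convergence proof. We keep the exact centrifugal term and determine the limit of the AIM roots for every ℓ, for a class of potentials that contains this one. In the variable* $x=1-2e^{-\lambda r}$ *the roots tend to the bound state energies if the evaluation point satisfies* $x_0\le0$*. For* $x_0<0$ *the error after k iterations is algebraic, and we find its leading term. For* $x_0>0$ *the roots tend to values that do not depend on the potential. We then give a change of variable with error* $O(e^{-c\sqrt k})$ *for any prescribed c. The order* $\sqrt k$ *in the exponent is optimal among methods that use k derivatives of the potential at a fixed point.*

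## INTRODUCTION

The radial Schrödinger equation with an exponential-type potential can rarely be solved in closed form when $\ell\ne0$. A common remedy is to replace the centrifugal term by a function of $e^{-\lambda r}$ and to apply an iterative scheme such as the AIM [1]. This raises two questions: whether the replacement is needed, and whether the iteration converges.

We study both for a class of potentials whose main example is that of Bahlouli and Alhaidari [2],

$$V(r)=V_0\frac{e^{-\lambda r}-\gamma}{e^{\lambda r}-1},\qquad V_0\neq0,\quad\lambda>0,\quad 0<\gamma<1. \tag{1}$$

Alhaidari [2] solved the s-wave problem in a tridiagonal representation and treated $\ell>0$ numerically by the complex scaling method (CSM). Sous and Alhaidari [3] applied the AIM at $\ell=0$. Sous and El-Kawni [4] extended this to $\ell>0$ with an approximate centrifugal term. They regard the evaluation point $x_0$ as affecting only the speed of convergence.

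The theory of the method is incomplete. Fernández [5] pointed out cases of failure. Ismail and Saad [6] settled equations with constant coefficients and gave a necessary condition for success. Batic and Nowakowski [7] gave conditions for the convergence of the ratio of the two AIM sequences, and noted that [6] provides no way of choosing $x_0$. For generic Fuchsian equations, Camacho and Movasati [8], following Perron, showed that the nearest singular point determines the limit of that ratio. These convergence theorems concern a fixed equation. We know of none that identifies the limit of the computed energies, or their error, for a potential such as (1).

In this work we prove such theorems. Reading a connection coefficient from late Taylor coefficients is an idea of Schäfke and Schmidt [9], used for eigenvalues by Schmid [10]. Their setting has two regular singular points, which excludes the exact centrifugal term in the variable above. Changes of variable that improve power series methods go back to Jaffé [11]; see also [12].

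Section 2 recalls the AIM and expresses its quantization condition through Taylor coefficients. Section 3 contains the theorems and their proofs. Section 4 compares them with the published calculations.

## CONCEPT OF ASYMPTOTIC ITERATION METHOD

The method applies to an equation

$$f''=\lambda_0(x)f'+s_0(x)f. \tag{2}$$

Differentiation gives $f^{(k+2)}=\lambda_kf'+s_kf$, where

$$\lambda_k=\lambda_{k-1}'+s_{k-1}+\lambda_0\lambda_{k-1},\qquad s_k=s_{k-1}'+s_0\lambda_{k-1}. \tag{3}$$

The approximate energies are the roots of the quantization condition

$$\Delta_k(x_0)=(\lambda_ks_{k-1}-\lambda_{k-1}s_k)(x_0)=0. \tag{4}$$

We fix $x_0\in(-1,1)$ and put

$$m=k+1,\quad u=\frac{x-x_0}{1-x_0},\quad \rho=\frac{1-x_0}2,\quad t=\frac{1-x}2=\rho(1-u),\quad a=\frac{1+x_0}{1-x_0}. \tag{5}$$

The end points $x=1$ and $x=-1$ become $u=1$ and $u=-a$. Note that $a<1$ exactly when $x_0<0$.

Let $f[m]$ be the coefficient of $u^m$ in $f$, and write

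$$\{g,f\}_m=g[m]f[m+1]-g[m+1]f[m].$$

For two solutions of (2), direct substitution gives $g^{(m)}f^{(m+1)}-g^{(m+1)}f^{(m)}=\Delta_k\,(gf'-g'f)$. Therefore

$$\Delta_k(x_0)\,(gf'-g'f)(x_0)=\frac{m!\,(m+1)!}{(1-x_0)^{2m+1}}\,\{g,f\}_m. \tag{6}$$

We estimate coefficients by the transfer theorem of Flajolet and Odlyzko [13], in the following form. Fix a small $\eta>0$ and let

$$P_m(f)=\frac1{2\pi i}\int f(u)\,u^{-m-1}du.$$

The path runs from $(1+\eta)e^{-i\eta}$ to $(1+\eta)e^{i\eta}$ and passes just to the left of $u=1$. Suppose that $f$ is analytic in a neighbourhood of $1$ cut along $[1,\infty)$, and that $f=(1-u)^{-\alpha}(c+o(1))$ there as $u\to1$. Then

$$P_m(f)=m^{\alpha-1}\left(\frac{c}{\Gamma(\alpha)}+o(1)\right). \tag{7}$$

The estimate is uniform in parameters when the hypothesis is and $\alpha,c$ stay bounded. It applies at any other point after rescaling. If $f$ is analytic in a slightly larger disc than its disc of convergence, apart from radial cuts from finitely many points of the circle of convergence, then $f[m]$ is the sum of their contributions and a term of smaller exponential order.

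## SOLUTION AND ENERGY SPECTRUM

### The radial equation

We set $\hbar$ and the mass equal to 1 and write $y=\lambda r$ and $E=-\lambda^2\kappa^2/2$. The radial equation is

$$R_{yy}=\big(q(y)+\kappa^2\big)R. \tag{8}$$

For potential (1),

$$q=\frac{\ell(\ell+1)}{y^2}-\frac{A}{e^y-1}+Be^{-y},\qquad B=-\frac{2V_0}{\lambda^2},\quad A=(1-\gamma)B. \tag{9}$$

We use only the following properties.

- **(H1)** $q$ is meromorphic for $\operatorname{Re}y>-6$ and real for $y>0$, and its poles lie in $2\pi i\mathbb Z$.
- **(H2)** $q=\ell(\ell+1)y^{-2}-Ay^{-1}+O(1)$ at $y=0$. Here $\ell\ge0$ is an integer, and $A\neq0$ if $\ell=0$.
- **(H3)** For some $\delta>0$, $q=O(|y|^{-2}+e^{-\delta\operatorname{Re}y})$ on every half-plane $\operatorname{Re}y\ge c>0$.

The Hulthén and Yukawa potentials also satisfy these conditions. So does the approximate equation of [4], for which

$$q=\frac{\ell(\ell+1)e^y}{(e^y-1)^2}-\frac{A}{e^y-1}+Be^{-y},\qquad E=\frac{\lambda^2\ell(\ell+1)}{24}-\frac{\lambda^2\kappa^2}2. \tag{10}$$

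**All estimates below are uniform for $\kappa$ in compact subsets of $\operatorname{Re}\kappa>0$.** We write $W(g,f)=gf_y-g_yf$.

By (H2), equation (8) has Frobenius solutions

$$\varphi=y^{\ell+1}(1+O(y)),\qquad \chi=y^{-\ell}h(y)+b\,\varphi\log y,\qquad W(\chi,\varphi)=2\ell+1, \tag{11}$$

which are analytic in $\kappa$. The functions $\varphi$ and $h$ are analytic at $y=0$, with $h(0)=1$. For $\ell=0$ we have $b=-A$.

The decaying solution is $J=e^{-\kappa y}j(y)$, where

$$j(y)=1+\int_0^\infty\frac{1-e^{-2\kappa v}}{2\kappa}\,q(y+v)\,j(y+v)\,dv.$$

Iterating this Volterra equation and using (H3) gives

$$|j-1|+|j_y|=O\big(|y|^{-1}+e^{-\delta\operatorname{Re}y}\big),\qquad \operatorname{Re}y\ge c>0. \tag{12}$$

**Lemma 1.** *Let $f$ be a solution of (8) that depends continuously on $\kappa$. On $\operatorname{Re}y\ge c>0$,*

$$|f(y)|\le C|y|\,e^{|\operatorname{Re}(\kappa y)|}. \tag{13}$$

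*As $y\to\infty$ in the sector $S_\epsilon=\{\operatorname{Re}y\ge\epsilon|y|,\ \operatorname{Re}(\kappa y)\ge\epsilon|y|\}$,*

$$e^{-\kappa y}(f,f_y)=\frac{W(J,f)}{2\kappa}\,(1,\kappa)+O(|y|^{-1}). \tag{14}$$

*Proof.* Choose $y_1>0$ so that $|j-1|\le\frac12$ for $\operatorname{Re}y\ge y_1$. In that half-plane,

$$f(y)=J(y)\left[\frac{f(y_1)}{J(y_1)}+W(J,f)\int_{y_1}^yJ^{-2}\right],\qquad f_y=\frac{W(J,f)+J_yf}{J}.$$

We integrate along the straight segment. Since $\operatorname{Re}(\kappa y)$ is linear on it, the integral is $O(|y|(1+|e^{2\kappa y}|))$. This gives (13) for both $f$ and $f_y$. Gronwall's inequality on horizontal segments of bounded length extends the bound to $\operatorname{Re}y\ge c$.

In $S_\epsilon$, the modulus of $e^{2\kappa y}$ grows along the segment at an exponential rate bounded below. The first half of the segment is therefore negligible. On the second half, $j=1+O(|y|^{-1})$ by (12). The integral is thus $e^{2\kappa y}(1+O(|y|^{-1}))/(2\kappa)$, which proves (14). ∎

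Define the Jost function $F(\kappa)=W(J,\varphi)/(2\kappa)$. It vanishes exactly when $\varphi$ is square integrable. By self-adjointness its zeros $\kappa_n$ are real, and they give the bound state energies $E_n$.

At such a zero write $\varphi=G_nJ$ and $N_n^{-2}=\int_0^\infty J^2dy$. The normalized wave function then behaves like $N_ne^{-\kappa_ny}$. Differentiating (8) in $\kappa$ gives

$$W(\varphi,\partial_\kappa\varphi)=2\kappa\int_0^y\varphi^2,\qquad W(\partial_\kappa J,J)=2\kappa\int_y^\infty J^2.$$

These yield the standard formula

$$F'(\kappa_n)=G_n/N_n^2\ne0. \tag{15}$$

We say that *the roots converge to a set* $\Sigma$ if the following hold for all large $k$:

- each point of $\Sigma$ has exactly one root of (4) near it, and this root tends to the point;
- any given compact subset of $\operatorname{Re}\kappa>0$ disjoint from $\Sigma$ contains no root.

The root near $\kappa_n$ is denoted by $\kappa_n^{(k)}$, and its energy by $E_n^{(k)}$. It is real, because $\Delta_k(x_0)$ is a real polynomial in $\kappa$.

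### The role of the origin

Let $y=y(x)$ map $(-1,1)$ onto $(0,\infty)$ with $y'>0$, and let it be analytic at $x=-1$ with $y'(-1)>0$. Then (8) takes the form (2) with

$$\lambda_0=y''/y',\qquad s_0=y'^2(q+\kappa^2).$$

By (6) and (11), the roots of (4) are the zeros of $\{\chi,\varphi\}_m$.

Put $v=1+u/a$, so that $y=y_*v+O(v^2)$ with $y_*>0$. For $\ell\ge1$ we have $\chi\sim(y_*v)^{-\ell}$. For $\ell=0$, $\chi$ is an analytic function plus $-Ay_*v\log v+O(v^2\log v)$, and $(v\log v)[m]=(-a)^{-m}/(m(m-1))$. Hence the point $u=-a$ contributes to $\chi[m]$ the amount

$$X_m=\omega\,(-a)^{-m}m^{\nu}(1+o(1)),\qquad \nu=\begin{cases}\ell-1,&\ell\ge1,\\-2,&\ell=0.\end{cases} \tag{16}$$

The constant $\omega$ equals $y_*^{-\ell}/(\ell-1)!$ or $-Ay_*$, respectively. It is nonzero and independent of $\kappa$.

**Lemma 2.** *Let $x_0<0$, and let $u=-a$ be the only singular point of the equation in $|u|<1$. Suppose that $\varphi[m]=Z_m(\kappa)(F(\kappa)+o(1))$, where $Z_m$ is analytic and free of zeros and $Z_{m+1}/Z_m\to1$. Then the roots converge to $\{\kappa_n\}$, and*

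$$\kappa_n^{(k)}-\kappa_n=-\frac{N_n^2}{G_n}\left.\frac{(a+o(1))\,\varphi[m+1]+(1+o(1))\,\varphi[m]}{(1+a)Z_m}\right|_{\kappa=\kappa_n}. \tag{17}$$

*Proof.* Since $a<1$, $\chi[m]$ has the asymptotic form (16). Therefore

$$D_m(\kappa):=\frac{\{\chi,\varphi\}_m}{\omega(-a)^{-m}m^\nu(1+a^{-1})Z_m}=\frac{(a+o(1))\varphi[m+1]+(1+o(1))\varphi[m]}{(1+a)Z_m}.$$

The analytic functions $D_m$ tend locally uniformly to $F$. Hurwitz's theorem and (15) give the convergence of the roots. Since also $D_m'\to F'$,

$$0=D_m(\kappa_n^{(k)})=D_m(\kappa_n)+(\kappa_n^{(k)}-\kappa_n)(F'(\kappa_n)+o(1)).$$

Together with (15), this is (17). ∎

### The exponential variable

The variable of [3, 4] is $x=1-2e^{-y}$, for which

$$y=-\log t,\qquad\lambda_0=\frac1{1-x},\qquad s_0=\frac{q(y)+\kappa^2}{(1-x)^2}. \tag{18}$$

**Theorem 1.** *Assume (H1)–(H3) and use (18).*

*(i) If $x_0<0$, the roots converge to $\{\kappa_n\}$, and*

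$$E_n^{(k)}-E_n=-\frac{\lambda^2N_n^2}{\pi}\,\Gamma(1+\kappa_n)^2\left(\frac{1-x_0}{2k}\right)^{2\kappa_n}\big(\sin\pi\kappa_n+o(1)\big). \tag{19}$$

*(ii) If $x_0=0$, the roots converge to $\{\kappa_n\}$, with error $O(k^{-2\kappa_n}+k^{-\kappa_n-\nu-2})$. For $\ell=0$ and noninteger $\kappa_n$, the error has exact order $k^{-\kappa_n}$.*

*(iii) If $x_0>0$, the roots converge to $\{1,2,3,\dots\}$, whatever the potential.*

*Proof.* The disc $|u|\le1+\eta$, cut along $[1,\infty)$, is mapped into the region $|\operatorname{Im}y|<\pi$, $\operatorname{Re}y>-\log3$. The only pole of $q$ there is $y=0$, where $\varphi$ is analytic. Hence $\varphi[m]=P_m(\varphi)+O((1+\eta)^{-m})$.

As $u\to1$, $y$ tends to infinity inside a sector $S_\epsilon$, and (14) gives $\varphi=t^{-\kappa}(F+o(1))$. By (7),

$$\varphi[m]=Z_m(F+o(1)),\qquad Z_m=\rho^{-\kappa}m^{\kappa-1}/\Gamma(\kappa).$$

At $\kappa=\kappa_n$, (12) gives $\varphi=G_nt^{\kappa}(1+o(1))$, so

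$$\frac{\varphi[m]}{Z_m}=G_n\left(\frac\rho m\right)^{2\kappa}\left(\frac{\Gamma(\kappa)}{\Gamma(-\kappa)}+o(1)\right).$$

Lemma 2 now gives (i), because $dE/d\kappa=-\lambda^2\kappa$ and $\kappa\Gamma(\kappa)/\Gamma(-\kappa)=-\Gamma(1+\kappa)^2\sin(\pi\kappa)/\pi$.

For the other two cases we need the contribution of $u=1$ to both solutions. Put

$$T_m(g,f)=P_m(g)P_{m+1}(f)-P_{m+1}(g)P_m(f).$$

Since $f_y=(1-u)f_u$, integration by parts gives

$$P_m(f_y)=(m+1)P_{m+1}(f)-mP_m(f)+O((1+\eta)^{-m}).$$

Let $I$ be the solution with $I(y_1)=0$ and $W(J,I)=2\kappa$. By (12) and (14),

$$(J,J_y)\sim t^\kappa(1,-\kappa),\qquad (I,I_y)\sim t^{-\kappa}(1,\kappa).$$

Hence, up to exponentially small terms,

$$(m+1)T_m(J,I)=P_m(J)P_m(I_y)-P_m(J_y)P_m(I)=m^{-2}\left(\frac{2\kappa}{\Gamma(\kappa)\Gamma(-\kappa)}+o(1)\right).$$

Both $T_m$ and $W$ are antisymmetric bilinear forms on the two-dimensional space of solutions, so they are proportional. It follows that

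$$T_m(\chi,\varphi)=\frac{2\ell+1}{2\kappa}T_m(J,I)=-\frac{2\ell+1}{\pi m^3}\big(\kappa\sin\pi\kappa+o(1)\big). \tag{20}$$

If $x_0>0$, then $a>1$, and we take $1+\eta<a$. Now $\{\chi,\varphi\}_m$ differs from (20) by an exponentially small term. Hurwitz's theorem gives (iii).

If $x_0=0$, then $a=1$ and $\chi[m]=X_m+P_m(\chi)$. Up to exponentially small terms,

$$\{\chi,\varphi\}_m=X_m\varphi[m+1]-X_{m+1}\varphi[m]+T_m(\chi,\varphi).$$

The first two terms are treated as in Lemma 2. By (20), the last adds $O(m^{-\operatorname{Re}\kappa-\nu-2})$ to $D_m$. This tends to zero because $\nu\ge-2$, which gives the convergence and the bound in (ii). For $\ell=0$ and noninteger $\kappa_n$, the added term has exact order $m^{-\kappa_n}$ and dominates the others. ∎

### A faster change of variable

The rate (19) is poor for weakly bound states. To improve it, we keep $x=1-2e^{-\xi}$ but put $y=L\sinh\xi$ with $L>0$. Then

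$$y=\frac L2\left(\frac1t-t\right),\qquad \lambda_0=\frac{8}{(1-x)\,[4+(1-x)^2]},\qquad s_0=L^2\left[\frac1{(1-x)^2}+\frac14\right]^2\big(q(y)+\kappa^2\big). \tag{21}$$

**Theorem 2.** *Assume (H1)–(H3) and use (21), with*

$$-1<x_0<0,\qquad L\sqrt{1-(1-x_0)^{-2}}<2\pi. \tag{22}$$

*Then the roots converge to $\{\kappa_n\}$, and*

$$E_n^{(k)}-E_n=O\left(k^{3/4}\exp\left[-2\sqrt{\frac{L\kappa_nk}{1-x_0}}\,\right]\right). \tag{23}$$

Any $L$ satisfies (22) when $x_0<0$ is close enough to $0$. The error can therefore be made $O(e^{-c\sqrt k})$ for any prescribed $c$.

*Proof.* **Step 1: the singular points.** On the disc $|u|\le1$, $u\ne1$, we have $\operatorname{Re}(1/t)\ge1/(2\rho)$ and $0<\operatorname{Re}t\le2\rho$. In particular $t\neq\pm i$, so $y'\ne0$. Also, by (22),

$$\operatorname{Re}y\ge-L\rho\left(1-\frac1{4\rho^2}\right)>-\sqrt3\,\pi>-6.$$

The identity $\operatorname{Re}y=\frac L2(1-|t|^2)\operatorname{Re}(1/t)$ shows that $y$ is imaginary only when $t=e^{i\theta}$. In that case $\cos\theta\ge1/(2\rho)$, so $|y|=L|\sin\theta|<2\pi$ by (22). The only pole of $q$ that is met is therefore $y=0$, at $u=-a$. Thus $\varphi$ is analytic on the closed disc except at $u=1$.

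Put $w=1/(1-u)$ and $\mu=\kappa L/(1-x_0)$, so that $\kappa y=\mu w+O(1/|w|)$. For $|t|\le\frac12$ we have $\operatorname{Re}y\ge3L/16$, and (13) applies. The rest of the disc is compact. Hence

$$|\varphi|\le C|w|\,e^{|\operatorname{Re}(\mu w)|}\qquad(|u|<1). \tag{24}$$

**Step 2: the main term.** The coefficients of $e^{\mu w}$ are the Laguerre values $e^\mu L_m^{(-1)}(-\mu)$. Perron's formula [14, Theorem 8.22.3] gives, locally uniformly for $\mu\notin(-\infty,0]$,

$$e^{\mu w}[m]=Z_m(1+o(1)),\qquad Z_m=\frac{\mu^{1/4}e^{\mu/2}}{2\sqrt\pi}\,m^{-3/4}e^{2\sqrt{\mu m}}.$$

**Step 3: the remainder.** We show that $g=\varphi-Fe^{\mu w}$ satisfies $g[m]=o(Z_m)$. Let $\sigma=\operatorname{Re}\sqrt\mu$ and $\beta=\arg\mu\in(-\pi/2,\pi/2)$. Then $|\mu|+\operatorname{Re}\mu=2\sigma^2$.

We apply Cauchy's formula on the circle $|u|=\tau$, where $M:=(1-\tau^2)^{-1}=\sqrt m/(2\sigma)$. This choice gives $\tau^{-m-1}=O(e^{\sigma\sqrt m})$ and $2\sigma^2M=\sigma\sqrt m$. The circle is parametrized by $w=M(1+\tau e^{i\theta})$, and on it

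$$\operatorname{Re}(\mu w)=2\sigma^2M-M|\mu|\big(1-\cos(\theta+\beta)\big)+O(1).$$

On the arc $|\theta+\beta|\le\pi/4$ we have $w=2M\cos(\theta/2)e^{i\theta/2}+O(1)$. Both $|\theta/2|$ and $|\beta+\theta/2|$ are at most $3\pi/8$. So $|w|\asymp M$, and $y$ lies in a sector $S_\epsilon$. By (14), $g=O(|e^{\mu w}|/M)$. Moreover, $|du|=|dw|/|w|^2=O(d\theta/M)$. The arc therefore contributes

$$O\left(e^{2\sigma\sqrt m}M^{-2}\int e^{-cM(\theta+\beta)^2}d\theta\right)=O\big(m^{-5/4}e^{2\sigma\sqrt m}\big).$$

On the rest of the circle, $|\operatorname{Re}(\mu w)|\le(2\sigma^2-c')M+O(1)$ with

$$c'=\min\{|\mu|(1-\cos\tfrac\pi4),\,2\operatorname{Re}\mu\}>0.$$

By (24), this part contributes $O(Me^{2\sigma\sqrt m-c'M})$. Since $|Z_m|\asymp m^{-3/4}e^{2\sigma\sqrt m}$, we obtain $\varphi[m]=Z_m(F+o(1))$, and Lemma 2 applies.

**Step 4: the error.** At $\kappa=\kappa_n>0$ we have $\varphi=G_nJ$. By (12), $J$ is bounded on $\operatorname{Re}y\ge3L/16$. Hence $\varphi$ is bounded on the whole disc, and $\varphi[m]=O(1)$. Now (17) gives (23). ∎

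### Optimality

The quantity $\Delta_k(x_0)$ uses only the derivatives of $q$ of order at most $k$ at $y_0=y(x_0)$. No rule based on these data can improve the order $\sqrt k$ in (23).

**Theorem 3.** *Let $q$ satisfy (H1)–(H3) and have a level $\kappa_n$. Fix $y_0>0$ and $0<\epsilon<\kappa_n^2/2$. For every large $k$ there is a function $p$, analytic for $\operatorname{Re}y>-6$ and real on the real axis, with the following properties:*

- *$|p(y)|\le\epsilon e^{-\operatorname{Re}y}$;*
- *$p$ and its first $k$ derivatives vanish at $y_0$;*
- *the $n$-th levels of $q$ and $q+p$ differ by at least $e^{-C\sqrt k}$, with $C$ independent of $k$.*

*Proof.* Take

$$p(y)=\epsilon e^{-y}\left(\frac{y-y_0}{y+y_0+12}\right)^{2k}.$$

The fraction has modulus less than 1 for $\operatorname{Re}y>-6$, so the first two properties hold. For $y>0$ we have $0\le p\le\epsilon$. By the min–max principle, the $n$-th level of $q+\zeta p$ exists for $0\le\zeta\le1$, and its $\kappa$ lies in $[\kappa_n/\sqrt2,\kappa_n]$. Let $\psi_\zeta=NJ$ be its normalized wave function.

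The bounds in (H2) and (H3) are uniform in $k$ and $\zeta$, and so is (12). For a fixed small $c>0$, the ratio $\varphi/y^{\ell+1}$ lies in $[\frac12,2]$ on $(0,c]$. Since $J$ is a multiple of $\varphi$, we get $|J(y)|\le4|J(c)|$ there. Together with (12), this bounds $\int_0^\infty J^2$ from above, so $N$ is bounded below.

On the interval $\sqrt k\le y\le\sqrt k+1$, both $\psi_\zeta^2$ and $p$ are therefore at least $e^{-C_1\sqrt k}$. By the Hellmann–Feynman formula, the level moves by

$$\frac{\lambda^2}2\int_0^1\!\!\int_0^\infty p\,\psi_\zeta^2\,dy\,d\zeta\ge\frac{\lambda^2}2e^{-2C_1\sqrt k}.\qquad∎$$

Any such rule returns the same value for $q$ and $q+p$. For one of the two, it errs by at least half of this amount.

### The s-wave and the approximate equation

The function $q$ in (10) is rational in $t$, and this special structure allows a faster rate. Writing $R=t^\kappa f$ in the variable of (18) gives

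$$\lambda_0=\frac{1+2\kappa}{1-x},\qquad s_0=\frac{q}{(1-x)^2}. \tag{25}$$

**Theorem 4.** *Use (25) with $q$ as in (10) and $x_0<0$. Then the roots converge to the levels of (10), with error $O((C/k^2)^k)$. For $\ell=0$ these are the exact levels of potential (1).*

*Proof.* The factor $t^{-\kappa}$ is analytic and equal to 1 at $u=-a$. Thus (16) and Lemma 2 apply to $t^{-\kappa}\chi$ and $f=t^{-\kappa}\varphi$. Since $f=t^{-2\kappa}(F+o(1))$, we may take $Z_m=\rho^{-2\kappa}m^{2\kappa-1}/\Gamma(2\kappa)$.

At $\kappa=\kappa_n$, $\varphi$ is the Frobenius solution with exponent $\kappa$ at $t=0$. So $f$ is analytic at both finite singular points, $t=0$ and $t=1$, and is entire. It satisfies

$$tf_{tt}+(1+2\kappa)f_t=(q/t)f,$$

where $q/t$ is bounded at infinity. Along rays, the pair $(f,t^{1/2}f_t)$ therefore solves a linear system whose matrix is $O(|t|^{-1/2})$. Gronwall's inequality gives $|f|\le e^{C|t|^{1/2}}$ for large $|t|$. Cauchy's estimate on $|u|=m^2$ yields $|f[m]|\le(C/m^2)^m$ with a new constant $C$, and (17) completes the proof. ∎

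## RESULTS AND DISCUSSION

Table 1 collects the results for potential (1) with the exact centrifugal term.

**Table 1:** Limits and errors of the AIM energies after $k$ iterations, with $\kappa_n=\sqrt{-2E_n}/\lambda$.

| Scheme | $\ell$ | $x_0$ | Limit | Error |
|---|---|---|---|---|
| (18) | any | $x_0>0$ | $-\lambda^2j^2/2$, $j=1,2,\dots$ | wrong limit |
| (18) | $0$ | $0$ | $E_n$ | $O(k^{-\kappa_n})$ |
| (18) | $\ge1$ | $0$ | $E_n$ | $O(k^{-2\kappa_n}+k^{-\kappa_n-\ell-1})$ |
| (18) | any | $x_0<0$ | $E_n$ | (19), of order $k^{-2\kappa_n}$ |
| (21) | any | as in (22) | $E_n$ | (23), faster than any power |
| (25) | $0$ | $x_0<0$ | $E_n$ | $O((C/k^2)^k)$ |

**The choice of $x_0$.** The evaluation point determines the limit as well as the speed. A rule mentioned in [3, 4] places $x_0$ at the minimum of the potential. For $V_0>0$ this is $x_0=2\sqrt{1-\gamma}-1$, which is positive when $\gamma<3/4$. By Theorem 1(iii), the rule then gives the wrong limit. The point $x_0=0$, found by trial in [3], is the end of the admissible range.

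**Weakly bound states.** For $V_0=20$, $\gamma=0.6$, $\lambda=0.5$ and $\ell=0$, Ref. [3] lists $E_3\approx-0.05689$ from two other methods and $-0.06099$ from the AIM. Here $\kappa_3\approx0.67$, so the error of that scheme decays only like $k^{-0.67}$. The choice $x_0=-\frac14$, $L=10$ satisfies (22) for every $\ell$ and every potential in our class. It gives the error $O(k^{3/4}e^{-4\sqrt{2\kappa_nk}})$, which for this level is $O(e^{-4.6\sqrt k})$.

**The centrifugal approximation.** With $c_j=4\pi^2j^2$, partial fractions give

$$\frac1{12}+\frac{e^y}{(e^y-1)^2}-\frac1{y^2}=2\sum_{j\ge1}\frac{y^2(y^2+3c_j)}{c_j(y^2+c_j)^2}>0.$$

By the min–max principle, each level of (10) with $\ell\ge1$ lies strictly above the corresponding exact level. No number of iterations can remove this difference. It has the same sign as the gap between the AIM and CSM values for $\ell\ge1$ in Tables 1–3 of [4]. Schemes (18) and (21), applied to (9), have no such bias.

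**Limitations.** Our results are asymptotic in $k$, and we report no new numerical values. They exclude false roots from compact subsets of $\operatorname{Re}\kappa>0$, but allow roots that escape to infinity or approach the continuum. Very deep roots can be discarded by an elementary bound. For $V_0<0$, (9) gives $q\ge\ell(\ell+1)/y^2-A/y$, and comparison with the Coulomb problem yields

$$E_n\ge-\frac{\lambda^2A^2}{8(n+\ell+1)^2}.$$

For the parameters stated in Table 4 of [4], this implies $E_n\ge-900$. The entries below $-900$ in that table are therefore not levels of the stated potential.

## CONCLUSION

For potential (1), and for every potential satisfying (H1)–(H3), the AIM needs no approximation of the centrifugal term. In the exponential variable its roots converge to the exact spectrum for $x_0\le0$, and to a spectrum unrelated to the potential for $x_0>0$. The error for $x_0<0$ is given by (19). The variable (21) replaces this algebraic rate by $O(e^{-c\sqrt k})$ for every bound state and every $\ell$. Over this class of potentials, no method that uses $k$ derivatives at a fixed point can improve the order $\sqrt k$ in the exponent.
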